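\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hv}{\hat v}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Asymptotic completeness for moving Dirac--Coulomb centres]{Asymptotic completeness for the Dirac equation with moving nuclei up to the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic completeness is proved for the Dirac equation in the electromagnetic field of finitely many point nuclei in uniform motion. Each nucleus may have any charge up to and including the critical one. No smallness is required of the total charge or of the velocities. The proof combines the distinguished selfadjoint extension with two virial identities.
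\end{abstract}
\maketitle

\section{Introduction.}

We choose units in which $\hbar$, $c$ and the mass of the electron equal $1$. An electron in the field of a point nucleus at rest is then described by
\be\label{one}
H_0-\frac{\nu}{|x|}\,,\qquad H_0:=\alpha\cdot p+\beta\,,\quad p=-i\nabla\,,
\ee
acting in $L^2=L^2(\R^3,\C^4)$. Here $\nu$ is the atomic number times the fine structure constant and, in terms of the Pauli matrices $\sigma_j$,
$$
\beta=\begin{pmatrix}\mathbb I&0\\0&-\mathbb I\end{pmatrix},\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}\qquad(j=1,2,3)\,.
$$

For $\nu>\sqrt3/2$ the operator \eqref{one} has many selfadjoint realizations. When $\nu<1$, a distinguished one was found by Schmincke, W\"ust and Nenciu (see \cite{Th}). Esteban and Loss \cite{EL} reached the critical value $\nu=1$ by means of the Hardy--Dirac inequality of \cite{DES,DELV}. Esteban, Lewin and S\'er\'e then showed that truncating the singularity leads to the same operator.

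\begin{thm}[\cite{EL,ELS}]\label{static}
Let $0<\nu\le1$. As $\eps\to0$, the operators $H_0-\min(\nu/|x|,1/\eps)$ converge in the norm resolvent sense to the distinguished selfadjoint extension $D_\nu$ of \eqref{one}.
\end{thm}

The static theory has since been developed for general charge distributions \cite{ELS2,AQ}. In experiments, however, fields of critical strength are produced by heavy ions flying past each other. In the standard model of such a collision \cite{EM}, the nuclei move on straight lines and the electron obeys the Dirac equation in their electromagnetic field. Probabilities of excitation, capture and ionization are computed by expanding the solution, at large times, in bound states of the individual nuclei and in free states; see for instance \cite{WSE,Tu}. This presupposes that the expansion is complete.

The evolution itself was constructed by Kato and Yajima \cite{KY} for $\nu<\sqrt3/2$, also for accelerated nuclei; see \cite{CSN} for a related model. For one centre at rest, Dirac scattering with Coulomb tails is well understood \cite{DV,ET}. For the Schr\"odinger equation with moving centres, completeness is due to Yajima \cite{Ya} and Graf \cite{Gr} in the short range case and to W\"uller \cite{Wu} in the Coulomb case. Other scalar equations with moving potentials are treated in \cite{Zi,CJ}. We know of no completeness theorem for the Dirac equation with two moving Coulomb centres, even for small charges.

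There are several obstacles. The energy is neither conserved nor bounded below. The Coulomb singularity is not a relatively compact perturbation, and at $\nu=1$ the ground state has infinite potential energy. The interaction is of long range and, since it includes a magnetic field, matrix valued. Finally, each nucleus has infinitely many bound states accumulating at a threshold.

In this paper we prove completeness for any number of nuclei, each with $\nu\le1$. The total charge may be supercritical and the speeds may be arbitrarily close to that of light. We do not treat accelerated nuclei.

The proof follows the strategy of Enss \cite{En,ET}: a state which is not bound must become outgoing. To show this we use a virial identity for the space-time dilation $t\partial_t+x\cdot\nabla$. It is a relativistic counterpart of the time-dependent energy of Graf \cite{Gr}, and it never requires the potential energy to be finite. It leaves open one possibility, namely that the electron accompanies a nucleus forever without being bound to it. As in the work of Derezi\'nski \cite{De,DG}, we exclude this by studying the asymptotic energy at the threshold. The necessary rate comes from a second, static, virial identity.

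\section{Main result and proof.}

The nuclei have charges $\nu_k$ and positions $q_k(t)=b_k+tv_k$, $k=1,\dots,N$.

\medskip
\noindent{\bf Assumption (A) :} {\sl For every $k$, $0<\nu_k\le1$ and $|v_k|<1$. For $k\ne l$, $v_k\ne v_l$ and $q_k(t)\neq q_l(t)$ for all $t\in\R$.}

\medskip
Set $\Gamma_k=(1-|v_k|^2)^{-1/2}$ and $m_k=1/\Gamma_k$. Let $L_k$ be the linear map of $\R^3$ which multiplies $v_k$ by $\Gamma_k$ and fixes the vectors orthogonal to $v_k$. The boosted Coulomb fields give the equation $\cP\psi=0$, where
\be\label{eq}
\cP:=i\partial_t-H_0-V\,,\qquad V=\sum_kV_k\,,\qquad V_k=-\nu_k\Gamma_k\,\frac{1-\alpha\cdot v_k}{|L_k(x-q_k(t))|}\,.
\ee
In coordinates which move with the $k$-th nucleus, $H_0+V_k$ is replaced by
$$
H_k=(\alpha-v_k)\cdot p+\beta-\frac{\nu_kS_k^2}{|L_kx|}\,,\qquad S_k=\big[\Gamma_k(1-\alpha\cdot v_k)\big]^{1/2}.
$$
For $E\in\R$ define the bounded invertible map
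$(J_Eu)(y)=\Gamma_k^{-1/2}e^{-iE\Gamma_kv_k\cdot y}S_ku(L_k^{-1}y)$.
From $S_k\beta S_k=\beta$, $S_k(L_k^{-1}\alpha)S_k=\alpha-v_k$ and $S_k^{-2}=\Gamma_k(1+\alpha\cdot v_k)$ we get
\be\label{boost}
H_k-E=J_E^*\,(D_{\nu_k}-\Gamma_kE)\,J_E\,,\qquad \alpha-v_k=J_E^*\,(L_k^{-1}\alpha)\,J_E\,.
\ee
We take the case $E=0$ as the definition of the selfadjoint operator $H_k$. Its eigenvectors are the boosted hydrogenic bound states, and we call their closed span $\cH_k$.

Three properties of the truncated operators pass to the limit in Theorem \ref{static}, and hold for $H_k$ and for $D_\nu$. Bounded Lipschitz functions preserve the domain, with the usual commutator formula. The operator $1_{|x|\le R}(H_k+i)^{-1}$ is compact. The operator $H_k-\beta$, with its domain, is homogeneous of degree $-1$ under dilations. Moreover, by ellipticity, $\min(|x|,1)u\in H^1$ for $u$ in the domain.

\begin{defi}
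Let $\psi\in C(I,L^2)$ and $F\in L^1_{\rm loc}(I,L^2)$. We write $\cP\psi=F$ if this holds in the sense of distributions away from the lines $x=q_k(t)$, and if the following is true for each $k$. Whenever the support of $g\in C_c^\infty(I\times\R^3)$ meets no line but the $k$-th, the function $u=(g\psi)(t,q_k(t)+x)$ solves $i\partial_tu=H_ku+G$, in the sense of Duhamel's formula, for some $G\in L^1(I,L^2)$.
\end{defi}

A partition of unity shows that, for real bounded Lipschitz functions $g(t,x)$,
\be\label{green}
\frac d{dt}(\psi,g\psi)=\big(\psi,(\partial_tg+\alpha\cdot\nabla g)\psi\big)+2\re\,(i\psi,g\,\cP\psi)\,.
\ee
Hence solutions of $\cP\psi=0$ are determined by their initial data, conserve the norm, and propagate with speed at most one.

Existence follows by patching. On a short time interval, split the initial datum into pieces each of which can reach at most one nucleus. Evolve each piece with $H_k$ (or $H_0$) plus the remaining potentials, smoothly cut off near their singularities. By finite propagation speed the cut-off is not felt. This yields a unitary propagator $U(t,s)$, and \eqref{green} gives
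\be\label{cook}
\|\Phi(t)-U(t,T)\Phi(T)\|\le\int_T^t\|\cP\Phi\|\,ds\,.
\ee

We call a solution \emph{regular} if $\psi(0)\in C_c^\infty(\R^3\setminus\{b_1,\dots,b_N\})$. Bounded perturbations which are $C^1$ in time preserve the domain \cite{Ph}. Hence a regular solution lies in $C(H^1)\cap C^1(L^2)$ away from the lines. Near the $k$-th line, in moving coordinates, it lies in $C(\mathcal D(H_k))\cap C^1(L^2)$. It is supported in $|x|\le|t|+R_0$ for some $R_0$.

We now describe the possible motions at large times. Let $\hv=pH_0^{-1}$ be the free velocity operator, let $\ell(t)=\operatorname{sgn}(t)\log|t|$, and put
$$
\Lambda_l(\xi)=\nu_l\Gamma_l\frac{1-\xi\cdot v_l}{|L_l(\xi-v_l)|}\,,\qquad\Lambda=\sum_l\Lambda_l\,,\qquad\lambda_k=\sum_{l\ne k}\Lambda_l(v_k)\,.
$$
As in \cite{DV}, the long range of the field produces logarithmic phases. We set $\cH_0=L^2$ and
\begin{align*}
U_0(t)f&=e^{-itH_0+i\ell(t)\Lambda(\hv)}f\,,&&f\in\cH_0\,,\\
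(U_k(t)\varphi)(x)&=e^{i\ell(t)\lambda_k}\,(e^{-itH_k}\varphi)(x-q_k(t))\,,&&\varphi\in\cH_k\,,\ k\ge1\,.
\end{align*}
The result of the paper is the following.

\begin{thm}\label{main}
Under assumption {\bf (A)}, the strong limits
$$\Omega_k^\pm=\lim_{t\to\pm\infty}U(0,t)U_k(t)\qquad(k=0,\dots,N)$$
exist on $\cH_k$ and are isometric, and for either sign
$$
L^2(\R^3,\C^4)=\Ran\Omega_0^\pm\oplus\Ran\Omega_1^\pm\oplus\dots\oplus\Ran\Omega_N^\pm\,.
$$
\end{thm}

Thus every solution is asymptotically a free wave plus bound states travelling with the nuclei, and the multichannel scattering operator $\big((\Omega_k^+)^*\Omega_l^-\big)_{k,l}$ is unitary.

By time reversal it suffices to consider $t\to+\infty$. From now on $t\geq t_0$ with $t_0$ large, and
$$\xi=x/t\,,\qquad \delta=\min_k|x-q_k(t)|\,.$$
Fix a smooth function $0\le\chi\le1$ on $\R^3$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Fix $\eta_0>0$ and $c<1$ such that the balls $B(v_k,20\eta_0)$ are disjoint and lie in $\{|\xi|\le c\}$. We use the cut-offs
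$$
\chi_{k,\eta}=\chi\Big(\frac{\xi-v_k}\eta\Big)\,,\qquad\zeta_\eta=1-\sum_k\chi_{k,\eta}\,,\qquad\omega_R=1-\sum_k\chi\Big(\frac{x-q_k(t)}R\Big)\,.
$$

The proof of Theorem \ref{main} rests on the next six results. The first says that states with energy near a threshold of $H_k$ move slowly.

\begin{lem}\label{slow}
The eigenvalues of $H_k$ lie in $(-m_k,m_k)$, and its eigenvectors satisfy $|x|\varphi\in L^2$. Let $0<\eps\le1$ and let $\Pi$ be the spectral projection of $H_k$ on the $\eps$-neighbourhood of $m_k$, or on that of $-m_k$. Then, for every bounded vector field $a$,
\be\label{velocity}
\|\Pi\;a\cdot(\alpha-v_k)\;\Pi\|\le C\eps^{1/6}\|a\|_\infty\,.
\ee
\end{lem}

\proof
By \eqref{boost} we may work with $D=D_{\nu_k}$, whose thresholds are $\pm1$. For $u\in\mathcal D(D)$ let $F=(D-E)u$ and $u_\lambda=\lambda^{3/2}u(\lambda\,\cdot)$. The homogeneity of $D-\beta$ gives
\be\label{dil}
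(F,u_\lambda)=\lambda\,(u_{1/\lambda},F)+(\lambda-1)\,(u,(E-\beta)u_\lambda)\,.
\ee
If $F=0$, we divide by $\lambda-1$ and obtain $(u,(E-\beta)u)=0$. For $|E|>1$ this forces $u=0$. For $E=\pm1$ it gives $\beta u=\pm u$, and the equation then reduces to $\nu_k u/|y|=0$.

If $|E|<1$, apply $\|(H_0-E)w\|\ge(1-|E|)\|w\|$ to $w=gu$, where $g$ is bounded, $|\nabla g|\le1$, and $g=0$ on a large ball. This bounds $\|gu\|$ independently of $g$, so $|y|u\in L^2$.

The matrices $\alpha_j$ exchange the eigenspaces of $\beta$. Hence \eqref{velocity} follows from the implication
$$\|g\|\le1\,,\quad\|(D\mp1)g\|\le\eps\quad\Longrightarrow\quad\|(1\mp\beta)g\|\le C\eps^{1/6}.$$
The two signs are treated alike, and we take the upper one. Let $R=\eps^{-2/3}$ and $g'=(1-\chi(2y/R))g$. Then $\|(H_0-1)g'\|\le C/R$, and therefore
$$
\|\nabla g'\|^2=\|H_0g'\|^2-\|g'\|^2\le C/R\,,\qquad\|(1-\beta)g'\|\le CR^{-1/2}.
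$$
Next take $u=\chi(y/R)g$ and $E=1$. From $\|\nabla(|y|u)\|=\|\alpha\cdot\nabla(|y|u)\|$ and the equation we get $\||y|\nabla u\|\le CR$. On $\{|y|\ge R\}$ this improves to $CR^{1/2}$, by the bound on $g'$. Differentiating \eqref{dil} at $\lambda=1$ gives
$$
(u,(1-\beta)u)=2\re\big(F,(y\cdot\nabla+\tfrac32)u\big)-(u,F)\,.
$$
Now $F$ is the sum of a term of norm at most $\eps$ and a term of norm at most $C/R$ supported in $\{|y|\ge R\}$. So the right side is at most $C(\eps R+R^{-1/2})\le C\eps^{1/3}$. Since $g=u$ for $|y|\le R$ and $g=g'$ for $|y|\ge R$, the lemma follows.
\endproof

For small $\eta$ we shall compare $\cP$ with the operator
$$\cP_\eta=i\partial_t-H_0-\zeta_\eta V\,.$$
Its potential is $O(t^{-1})$ and has first derivatives $O(t^{-2})$.

\begin{prop}\label{exist}
The operators $\Omega_k^+$, $0\le k\le N$, exist, are isometric, and have mutually orthogonal ranges. Moreover, if $\cP_\eta\phi=0$ and $\phi(T)\in H^1$ has compact support, then $\|\zeta_{2\eta}\phi(t)-U_0(t)f\|\to0$ for some $f\in L^2$.
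\end{prop}

\proof
Let $k\ge1$ and let $\varphi$ be an eigenvector of $H_k$. On the support of $\chi_{k,\eta_0}$,
$$
\sum_{l\ne k}V_l=\frac{-\lambda_k+(\alpha-v_k)\cdot a_k}t+O\Big(\frac{1+|x-q_k|}{t^2}\Big)
$$
with a constant vector $a_k$. Hence $\Phi=\chi_{k,\eta_0}e^{-ia_k\cdot(x-q_k)/t}U_k(t)\varphi$ satisfies $\|\cP\Phi\|=O(t^{-2})$. By \eqref{cook} and density, $\Omega_k^+$ exists.

We turn to the free channel. Call $u(t)$ \emph{ballistic} if $\|u\|=O(1)$ and $\|(x-t\hv)u\|=O(\log t)$. We have
$$
e^{is\cdot\xi}-e^{is\cdot\hv}=i\int_0^1e^{i\theta s\cdot\xi}\,s\cdot(\xi-\hv)\,e^{i(1-\theta)s\cdot\hv}\,d\theta\,,\qquad\|[x,e^{is\cdot\hv}]\|\le C|s|\,.
$$
So, if $\int(1+|s|^2)|\hat g(s)|\,ds<\infty$ and $u$ is ballistic,
\be\label{replace}
\|(g(\xi)-g(\hv))u\|=O(t^{-1}\log t)\,.
\ee
This applies to the smooth functions $c_k(\xi)=\nu_k\Gamma_k\zeta_\eta(\xi)/|L_k(\xi-v_k)|$. With $\Lambda^\eta=(\zeta_\eta\Lambda)(\hv)$ it gives
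\be\label{replace2}
\zeta_\eta Vu=\frac{G-\Lambda^\eta}t\,u+O(t^{-2}\log t)\,,\qquad G=\sum_kv_k\cdot(\alpha-\hv)\,c_k(\hv)\,.
\ee
The bounded operator $G$ anticommutes with $H_0$. Thus $Y=\frac12GH_0^{-1}$ satisfies $[Y,H_0]=G$. Put $U^\eta(t)=e^{-itH_0+i\Lambda^\eta\log t}$.

Let $\hat f\in C_c^\infty$, and suppose that the spectral support of $f$ for $\hv$ avoids the balls $B(v_k,4\eta)$. As $\eta$ varies, such $f$ are dense. Then $U_0(t)f=U^\eta(t)f$ is ballistic, as one sees in Fourier space. By \eqref{replace} and \eqref{replace2}, the function $\Phi=\zeta_{2\eta}(1+Y/t)U_0(t)f$ satisfies
$$\|\Phi-U_0(t)f\|\to0\,,\qquad\|\cP\Phi\|=O(t^{-2}\log t)\,.$$
Hence $\Omega_0^+$ exists. The ranges are orthogonal because $\chi_{k,\eta}U_0(t)f\to0$ for such $f$, while $(1-\chi_{k,\eta})U_k(t)\varphi\to0$ for every $\eta>0$.

Finally let $\cP_\eta\phi=0$. The Lorentz generators $K_j=t\partial_j+x_j\partial_t-\frac12\alpha_j$ satisfy
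$$(i\partial_t-H_0)K_j=(K_j+\alpha_j)(i\partial_t-H_0)\,.$$
Therefore $\|\cP_\eta K_j\phi\|=O(1/t)$, and so $\|(tp-xH_0)\phi\|=O(\log t)$. Applying $H_0^{-1}$ shows that $\phi$ is ballistic. By \eqref{replace2}, the derivative of $U^\eta(t)^*(1-Y/t)\phi(t)$ is $O(t^{-2}\log t)$. Thus $U^\eta(t)^*\phi(t)$ has a limit $f'$. By \eqref{replace} we may take $f=\zeta_{2\eta}(\hv)f'$.
\endproof

The next quadratic form measures how far a state is from having velocity $x/t$ at the point $x$. Set
$$
\cZ=H_0-\xi\cdot p\,,\qquad B=p-\xi H_0\,,\qquad Q_t(u)=\|\cZ u\|^2-\int(1-|\xi|^2)|u|^2dx\,.
$$

\begin{lem}\label{form}
Let $u\in H^1$ be supported in $|x|\le t+R_0\le 2t$, and let $0\le g\le1$ be a smooth function of $\xi$. Then, with $C$ depending only on $R_0$ and $g$,
$$
\max\Big\{\int_{|\xi|\le1}(1-|\xi|^2)|Bu|^2dx\,,\ Q_t(gu)\Big\}\le Q_t(u)+\frac Ct\|u\|_{H^1}^2\,.
$$
\end{lem}

\proof
Let $e=|Bu|^2-|\xi\times Bu|^2$, so that $e\ge(1-|\xi|^2)|Bu|^2$. Expanding the squares gives
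$$|\cZ u|^2=e+(1-|\xi|^2)\big(|H_0u|^2-|\nabla u|^2\big)\,.$$
The function $|H_0u|^2-|\nabla u|^2-|u|^2$ is the divergence of a field of size $O(|u||\nabla u|+|u|^2)$. Hence, up to errors $O(t^{-1})\|u\|_{H^1}^2$, we have $Q_t(u)=\int e$ and $Q_t(gu)=\int g^2e$. The negative part of $e$ lives in $1\le|\xi|\le1+R_0/t$, so its integral is an error of the same size.
\endproof

We come to the main estimate. Let
$$
Z=t\partial_t+(x-b)\cdot\nabla\,,\qquad b=\sum_k\chi_{k,8\eta_0}b_k\,.
$$
Near the $k$-th line, $Z$ generates the space-time dilations centred at $(0,b_k)$.

\begin{prop}\label{virial}
There is a constant $C$ such that every regular solution with $\|\psi\|\le2$ satisfies, for every $R\ge1$ and as $t\to\infty$,
\begin{gather}
t^{-1}\|Z\psi\|+\|\min(\delta,1)\nabla\psi\|_{L^2(|\xi|\le c)}\le C+o(1)\,,\label{energy}\\
\|\nabla\psi\|_{L^2(\delta\ge1)}=O(\log t)\,,\label{logbound}\\
Q_t(\omega_R\psi)\le C\Big(\frac1R+\|\psi(t)\|_{L^2(\delta\le2R)}+\frac1t\int_0^t\|\psi(s)\|_{L^2(\delta\le2R)}ds\Big)+o(1)\,.\label{enss}
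\end{gather}
The terms $o(1)$ and $O(\log t)$ may depend on $\psi$ and $R$, but $C$ does not.
\end{prop}

\proof
The equation gives
\be\label{Zeq}
it^{-1}Z\psi=(\alpha-\xi+b/t)\cdot p\,\psi+(\beta+V)\psi\,.
\ee
Fix $c<c_1<c_2<1$. Multiply \eqref{Zeq} by $\min(\delta,1)g(\xi)$, where $g=1$ for $|\xi|\le c_1$ and $g=0$ for $|\xi|\ge c_2$. We have $\|\alpha\cdot\nabla w\|=\|\nabla w\|$ and $\delta|V|\le C$, and $|\xi-b/t|$ stays below a constant less than $1$ on the support of $g$. Therefore
\be\label{ell}
\|\min(\delta,1)\nabla\psi\|_{L^2(|\xi|\le c_1)}\le C\big(t^{-1}\|Z\psi\|+\|\psi\|\big)\,.
\ee
By homogeneity, $(Z+1)V_l=(b_l-b)\cdot\nabla V_l=O(t^{-2})$. Commuting $Z$ with $\cP$ we find
\be\label{comm}
\cP Z\psi=\beta\psi+r\,,\qquad r=\big((Z+1)V\big)\psi-i\sum_j(\partial_tb^j+\alpha\cdot\nabla b^j)\,\partial_j\psi\,,
\ee
where $b^j$ are the components of $b$.

We must check that \eqref{comm} also holds on the lines. Near the $k$-th line, in moving coordinates, a cut-off $u$ of $\psi$ solves $i\partial_tu=(H_k-\beta)u+G$, and $u,G,Zu,ZG\in C(L^2)$. By homogeneity, $u(\lambda t,\lambda x)$ solves the same equation with source $\lambda G(\lambda t,\lambda x)$. Differentiating Duhamel's formula at $\lambda=1$ gives the required property of $Z\psi$.

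By \eqref{ell}, $\|r\|\le Ct^{-2}\|Z\psi\|+Ct^{-1}$. So \eqref{green} and Gronwall's lemma give $\|Z\psi\|=O(t)$. It follows that $\|r\|=O(1/t)$ and $\|Z\psi\|\le2t+O(\log t)$. Together with \eqref{ell} this proves \eqref{energy}.

Now let $g(\xi)$ vanish for $|\xi|\le c$ and equal $1$ for $|\xi|\ge c_1$. Then $\|\cP(g\,\partial_j\psi)\|=O(1/t)$ by \eqref{ell}, which proves \eqref{logbound}.

To prove \eqref{enss}, consider
$$\mathcal N(t)=\|Z\psi\|^2-\int(t^2-|x|^2)|\psi|^2dx\,.$$
By \eqref{green} and \eqref{comm},
\be\label{Nprime}
\mathcal N'=2\re\big(\psi,[\,i\beta Z-t+\alpha\cdot x\,]\psi\big)+O(1)\,.
\ee
Let $Z_0=t\partial_t+x\cdot\nabla$. Away from the lines, multiply the equation by $\psi^*\beta(t+\alpha\cdot x)$ and take the real part. This yields the Gordon-type identity
\be\label{gordon}
\re\,\psi^*[\,i\beta Z_0-t+\alpha\cdot x\,]\psi=-\frac12\sum_{\mu=0}^3\partial_\mu(\psi^*M^\mu\psi)+\re\,\psi^*\beta(t+\alpha\cdot x)V\psi\,.
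\ee
Here $\partial_0=\partial_t$, and the matrices
$$M^0=i\beta\,\alpha\cdot x\,,\qquad M^j=it\beta\alpha_j+\tfrac i2\beta[\alpha\cdot x,\alpha_j]$$
are Hermitian, satisfy $\sum\partial_\mu M^\mu=0$, and are bounded by $Ct$ on the support of $\psi$ for large $t$.

Insert $1=\omega_R+(1-\omega_R)$ in \eqref{Nprime}. By \eqref{energy}, the part with $1-\omega_R$ is at most $Ct\|\psi\|_{L^2(\delta\le2R)}$ for large $t$. In the other part we may replace $Z$ by $Z_0$ at a cost $O(1)$, and then use \eqref{gordon}. Since $\omega_R|V|$ and the derivatives of $\omega_R$ are bounded by $C/R$, this part is the derivative of a function $O(t)$, plus a term bounded by $Ct/R$. After integration,
$$
t^{-2}\mathcal N(t)\le\frac CR+\frac Ct\int_0^t\|\psi(s)\|_{L^2(\delta\le2R)}ds+o(1)\,.
$$
Finally, \eqref{Zeq} gives $\|\cZ\omega_R\psi\|\le t^{-1}\|Z\psi\|+C/R+o(1)$. Hence
$$Q_t(\omega_R\psi)\le t^{-2}\mathcal N+C/R+\|\psi\|^2_{L^2(\delta\le2R)}+o(1)\,,$$
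and \eqref{enss} follows.
\endproof

A state which is far from the nuclei and has small $Q_T$ belongs approximately to the free channel.

\begin{prop}\label{free}
Fix $\eta\le\eta_0$, $R_0$, $M$ and $0<\eps\le1$. Let $\phi_T$ be supported in $\{|x|\le T+R_0\}\cap\{\zeta_{2\eta}(T,\cdot)=1\}$, with $\|\phi_T\|\le2$, $\|\phi_T\|_{H^1}\le M\log T$ and $Q_T(\phi_T)\le\eps$. Then, as $T\to\infty$,
$$
\operatorname{dist}\big(U(0,T)\phi_T,\Ran\Omega_0^+\big)\le C_\eta\sqrt\eps+o(1)\,,
$$
where $C_\eta$ does not depend on $R_0$, $M$ or $\eps$.
\end{prop}

\proof
Let $\cP_\eta\phi=0$ and $\phi(T)=\phi_T$. The error terms below are uniform in $t\ge T$ and in large $T$. Differentiating the equation gives $\|\phi(t)\|_{H^1}=O(\log T)$. Since $(Z_0+1)(\zeta_\eta V)=O(t^{-2})$, we have
$$\cP_\eta Z_0\phi=\beta\phi+O(t^{-2})\,,\qquad\|Z_0\phi\|=O(t)\,.$$
We repeat \eqref{Nprime} and \eqref{gordon} with $Z_0$ and $\zeta_\eta V$ in place of $Z$ and $V$. No cut-off is needed now, and the last term of \eqref{gordon} is $O(1)|\phi|^2$. The corresponding function $\mathcal N$ equals $t^2Q_t(\phi)+O(t)$, so that
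$$t^2Q_t(\phi(t))\le T^2\eps+O(t)\,.$$
By Lemma \ref{form},
\be\label{Bdecay}
\|B\phi(t)\|_{L^2(|\xi|\le c)}\le C\sqrt\eps\;T/t+O(t^{-1/2}\log T)\,.
\ee

Write $\zeta=\zeta_{2\eta}$, $\sigma=i\partial_t\zeta+i\alpha\cdot\nabla\zeta$ and $\Phi=(\zeta+\frac12\beta\sigma)\phi$. Then $\cP(\zeta\phi)=\sigma\phi$. The anticommutation relations and the equation for $\phi$ give
$$
\cP(\beta\sigma\phi)=-2\sigma\phi+2\beta\,(\nabla\zeta\cdot\nabla-\partial_t\zeta\,\partial_t)\phi+O(t^{-2})\,.
$$
Since $\partial_t\zeta=-\xi\cdot\nabla\zeta$, we obtain $\cP\Phi=i\beta\,\nabla\zeta\cdot B\phi+O(t^{-2})$. Now $|\nabla\zeta|\le C_\eta/t$, and $\nabla\zeta$ is supported in $|\xi|\le c$. By \eqref{Bdecay} and \eqref{cook},
$$\sup_{t\ge T}\|U(t,T)\phi_T-\zeta\phi(t)\|\le C_\eta\sqrt\eps+o(1)\,.$$
By Proposition \ref{exist}, $U(0,t)\zeta\phi(t)$ converges to an element of $\Ran\Omega_0^+$.
\endproof

It remains to analyse the motion near one nucleus. Fix $k$ and use moving coordinates. We can write
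$$\chi_{k,8\eta_0}\sum_{l\ne k}V_l=V'+(\alpha-v_k)\cdot A\,,$$
where $V'$ and $A$ are real, are $O(t^{-1})$, and have first derivatives $O(t^{-2})$. We remove $V'$ by a gauge transformation. Put
$$
\theta(t,x)=\int_{t_0}^tV'(s,0)\,ds-\int_t^\infty\big(V'(s,x)-V'(s,0)\big)\,ds\,,
$$
and $(\cG_k(t)\psi)(x)=e^{i\theta(t,x)}\psi(q_k(t)+x)$. Then $\partial_t\theta=V'$ and $\nabla\theta=O(1/t)$. On the support of $\chi_{k,4\eta_0}$, the unitary map $\cG_k$ transforms $\cP$ into $i\partial_t-H_k(t)$, where
$$
H_k(t)=H_k+(\alpha-v_k)\cdot a(t,x)\,,\qquad a=A-\nabla\theta\,,\qquad|a|+t\,|\partial_ta|\le C/t\,.
$$
Let $\cU_k(t,s)$ be the propagator of $H_k(t)$. For $f\in C_c^\infty(\R)$, the Fourier representation of $f$ gives
\be\label{calc}
\begin{gathered}
\|\partial_tf(H_k(t))\|\le C_f/t^2\,,\qquad\|f(H_k(t))-f(H_k)\|\le C_f/t\,,\\
\|[f(H_k(t)),g]\|\le C_f\|\nabla g\|_\infty\,,
\end{gathered}
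\ee
with $C_f=C\int|s||\hat f(s)|\,ds$.

\begin{prop}\label{threshold}
{\rm (a)} There is $\eps_0>0$ with the following property. Let $f\in C_c^\infty(\R)$ be supported within distance $\eps_0$ of $m_k$, or of $-m_k$. Let $\phi$ be supported in $|x|\le\eta_0T$, with $\|\phi\|\le1$, and set $\phi'=f(H_k(T))\phi$. Then, for all $t\ge T$,
$$
\big\|U(t,T)\cG_k(T)^{-1}\phi'-\cG_k(t)^{-1}\cU_k(t,T)\phi'\big\|+\|\cU_k(t,T)\phi'\|_{L^2(|x|\ge3\eta_0t)}\le CT^{-1/2},
$$
where $C$ depends on $f$.

{\rm (b)} Let $\phi(t)=\cU_k(t,t_0)\phi(t_0)$ and $T_n\to\infty$. Suppose that $(1-f(H_k))\phi(T_n)\to0$ for every $f\in C_c^\infty(\R)$ which equals $1$ near $m_k$ and near $-m_k$. Then $\phi=0$.
\end{prop}

\proof
(a) Let $\Phi(t)=f(H_k(t))\,\cU_k(t,T)\phi$. By \eqref{calc}, $\Phi$ solves $i\partial_t\Phi=H_k(t)\Phi$ up to an error $O(t^{-2})$. In particular $\Phi(t)=\cU_k(t,T)\phi'+O(1/T)$. Since $\cU_k(t,T)\phi$ is supported in $|x|\le2t$, \eqref{calc} also gives $\|\Phi\|_{L^2(|x|\ge3t)}=O(1/t)$.

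Choose a smooth function $g(s)$ which vanishes for $s\le\eta_0$ and for $s\ge4$, equals $1$ on $[2\eta_0,3]$, and is nondecreasing on $[0,3]$. Let $F(s)=\int_0^sg^2$, and evaluate $g$ and $F$ at $s=|x|/t$. The function $y(t)=(\Phi,F\Phi)$ satisfies
$$
y'=\frac1t\Big(g\Phi,\Big[(\alpha-v_k)\cdot\frac x{|x|}-\frac{|x|}t\Big]g\Phi\Big)+O(t^{-2})\,.
$$
Let $\Pi$ be the projection of Lemma \ref{slow} with $\eps=2\eps_0$. By \eqref{calc}, $g\Phi=\Pi g\Phi+O(1/t)$. For small $\eps_0$, \eqref{velocity} and the bound $F\le3g^2$ on $[0,3]$ now give
$$
y'\le-\frac{\eta_0}{2t}\|g\Phi\|^2+O(t^{-2})\le-\frac{\kappa}t\,y+O(t^{-2})\,,\qquad\kappa=\frac{\eta_0}6\,.
$$
Also $y(T)=O(1/T)$, because $F\phi=0$ at time $T$. Hence $y(t)\le CT^{-1}(T/t)^\kappa$, and
$$\|\Phi(t)\|_{L^2(|x|\ge3\eta_0t)}\le CT^{-1/2}(T/t)^{\kappa/2}.$$
It follows that $\int_T^\infty\|\cP(\chi_{k,4\eta_0}\cG_k^{-1}\Phi)\|\,dt\le CT^{-1/2}$, and \eqref{cook} proves (a).

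(b) Choose $f^\pm\in C_c^\infty(\R)$ equal to $1$ near $\pm m_k$ and supported within distance $m_k/2$ of that point. By \eqref{calc}, $\cU_k(t_0,t)f^\pm(H_k(t))\phi(t)$ converges. The limits are the initial data of two solutions $\phi^\pm$, and $\phi=\phi^++\phi^-$ by hypothesis. We show that $\phi^+=0$; the argument for $\phi^-$ is the same.

For $0<\eps\le1$ let $f_\eps(E)=f^+(m_k+(E-m_k)/\eps)$, so that $C_{f_\eps}=C/\eps$. The function $(1-f_\eps)f^+$ vanishes near both thresholds. Hence $(1-f_\eps(H_k))\phi^+(T_n)\to0$. Integrating \eqref{calc} from $t$ to $T_n$ and letting $n\to\infty$, we get
\be\label{conc}
\|(1-f_\eps(H_k))\phi^+(t)\|\le\frac C{\eps t}\,.
\ee
Let $T\le t\le2T$ and $\eps=T^{-1/2}$. By \eqref{conc} and \eqref{velocity},
\begin{align*}
\Big|\frac d{dt}\big(e^{-i(t-T)H_k}\phi^+(T),\phi^+(t)\big)\Big|
&=\big|\big(e^{-i(t-T)H_k}\phi^+(T),(\alpha-v_k)\cdot a\,\phi^+(t)\big)\big|\\
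&\le CT^{-1-1/12}.
\end{align*}
Since $\|\phi^+(t)\|$ is constant, this gives
$$\|e^{itH_k}\phi^+(t)-e^{iTH_k}\phi^+(T)\|^2\le CT^{-1/12}.$$
Summing over dyadic intervals shows that $e^{itH_k}\phi^+(t)$ converges in norm. By \eqref{conc} the limit is invariant under every $f_\eps(H_k)$, so it lies in $\ker(H_k-m_k)$. This space is trivial by Lemma \ref{slow}.
\endproof

\noindent{\sl Proof of Theorem \ref{main}.}
By Proposition \ref{exist}, only completeness remains to be shown. Suppose that $\Psi(t)=U(t,0)\Psi(0)$ has norm one and that $\Psi(0)$ is orthogonal to all the ranges. For $0<\eps\le1$ we denote by $\psi$ a regular solution with $\|\psi-\Psi\|\le\eps$. The constants below do not depend on $\eps$ or $\psi$.

\medskip
{\it Step 1: $\Psi$ leaves the nuclei in the mean.}
Fix $k$ and $R$, and let $u(t)=\cG_k(t)\chi_{k,\eta_0}\psi(t)$. By \eqref{Zeq} and \eqref{energy}, $\|H_ku(t)\|\le C+o(1)$. By finite propagation speed, for $s$ in a fixed interval $[0,\tau]$,
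$$\cG_k(t+s)\psi(t+s)=e^{-isH_k}u(t)+O(\tau/t)\quad\text{in }L^2(|x|\le R)\,.$$

Let $P$ be the projection on $\cH_k$ and $P_J$ the projection on the first $J$ vectors of an eigenbasis. The operator $1_{|x|\le R}P$ is compact, because the eigenvalues are bounded. Since $\Psi(0)\perp\Ran\Omega_k^+$ and $\nabla\theta\to0$, we have $\|P_Ju(t)\|\le\eps+o(1)$. The RAGE theorem \cite[Theorem XI.115]{RS} provides a function $\rho(\tau)\to0$ such that, for all $w\in\mathcal D(H_k)$,
$$
\frac1\tau\int_0^\tau\|1_{|x|\le R}\,e^{-isH_k}(1-P)w\|^2ds\le\rho(\tau)^2\|(H_k+i)w\|^2.
$$
Altogether,
$$
\limsup_{t\to\infty}\Big(\frac1\tau\int_0^\tau\|\Psi(t+s)\|^2_{L^2(|x-q_k|\le R)}ds\Big)^{1/2}\le C\rho(\tau)+2\|1_{|x|\le R}(P-P_J)\|+2\eps\,.
$$
Letting $J,\tau\to\infty$ and $\eps\to0$, we conclude that
\be\label{rage}
\frac1t\int_0^t\|\Psi(s)\|_{L^2(\delta\le R)}\,ds\to0\qquad\text{for every }R\,.
\ee
We fix times $T_n\to\infty$ such that $\|\Psi(T_n)\|_{L^2(\delta\le n)}\to0$.

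Take $R=1/\eps$ and $u_n=\omega_R\psi(T_n)$. By \eqref{rage} and Proposition \ref{virial}, as $n\to\infty$,
\be\label{good}
\begin{gathered}
\|u_n-\Psi(T_n)\|\le\eps+o(1)\,,\qquad Q_{T_n}(u_n)\le C\eps+o(1)\,,\\
\|u_n\|_{H^1(|\xi|\le c)}\le C+o(1)\,,\qquad\|u_n\|_{H^1}=O(\log T_n)\,.
\end{gathered}
\ee

\medskip
{\it Step 2: $\Psi$ follows the nuclei.}
Fix a small $\eta$. By \eqref{good} and Lemma \ref{form}, Proposition \ref{free} applies to $\zeta_{4\eta}u_n$ when $\eps$ is small. Since $\Psi(0)\perp\Ran\Omega_0^+$, we get
$$\limsup_n\,(\Psi(T_n),\zeta_{4\eta}\Psi(T_n))\le C_\eta\sqrt\eps+\eps\,.$$
As $\eps$ is arbitrary,
\be\label{follow}
\zeta_\eta\Psi(T_n)\to0\qquad\text{for every }\eta\le\eta_0\,.
\ee

\medskip
{\it Step 3: the energy of $\Psi$ concentrates at the thresholds.}
Let $w_n$ be the function $\chi_{k,\eta}u_n$, written in moving coordinates, and let $H_k^0=H_0-v_k\cdot p$. On the support of $w_n$ we may replace $\xi$ by $v_k$ with an error $O(\eta)$. So Lemma \ref{form} and \eqref{good} give
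$$
\|H_k^0w_n\|^2-m_k^2\|w_n\|^2\le C(\eps+\eta)+o(1)\,.
$$
Let $f\in C_c^\infty(\R)$ equal $1$ near $\pm m_k$. Since $|H_k^0|\ge m_k$, it follows that
$$\|(1-f(H_k^0))w_n\|\le C\sqrt{\eps+\eta}+o(1)\,,$$
with $C$ depending on $f$.

The function $w_n$ vanishes for $|x|\le R$. If $g=1-\chi(2x/R)$, then $H_kg-gH_k^0$ and $[H_k^0,g]$ have norm at most $C/R$. As in \eqref{calc}, we may therefore replace $f(H_k^0)w_n$ by $f(H_k)w_n$ at a cost $C/R=C\eps$. By \eqref{calc}, the gauge factor $e^{i\theta}$ asymptotically commutes with $f(H_k)$.

Define $\phi_{k,n}=\cG_k(T_n)\chi_{k,\eta_0/4}\Psi(T_n)$. By \eqref{follow}, replacing $\eta_0/4$ by $\eta$ changes this vector by $o(1)$. Letting $\eps$ and $\eta$ tend to zero, we obtain
\be\label{atthr}
(1-f(H_k))\,\phi_{k,n}\to0\,.
\ee

\medskip
{\it Step 4: conclusion.}
In \eqref{atthr} take $f=f^++f^-$, with $f^\pm$ supported within distance $\eps_0$ of $\pm m_k$. Then \eqref{follow} and Proposition \ref{threshold}(a) show that, as $n\to\infty$,
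$$
\sup_{t\ge T_n}\Big\|\Psi(t)-\sum_k\cG_k(t)^{-1}\cU_k(t,T_n)\phi_{k,n}\Big\|\to0\,.
$$
They also show that the $k$-th term of the sum is supported in $|x-q_k(t)|\le3\eta_0t$, up to an error which tends to zero uniformly in $t$.

Take $t=T_{n'}$ with $n'\ge n$, multiply by $\chi_{k,4\eta_0}$, and use \eqref{follow} once more. We find that $\cU_k(t_0,T_n)\phi_{k,n}$ is a Cauchy sequence. By \eqref{atthr}, its limit generates a solution to which Proposition \ref{threshold}(b) applies. Hence $\|\phi_{k,n}\|\to0$ for every $k$. Together with \eqref{follow} this gives $\|\Psi(T_n)\|\to0$, which contradicts $\|\Psi\|=1$.
\hfill$\square$

\end{document}
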